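\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\def\D{{\cal D}}
\def\F{{\cal F}}
\def\K{{\cal K}}
\def\Lin{{\cal L}}
\def\Des{{\rm Des}}

\title{Sets of linear orders with no shattered triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of linear orders on $n$ elements shatters a triple of elements if it
induces all six orders on this triple. Raz proved that a set shattering no
triple (a set of VC-dimension at most two) has at most $C^n$ members, for an
unspecified absolute constant $C$. Permutations avoiding a pattern of length
three show that $C$ cannot be less than $4$. We prove that one can take $C=6$.
More precisely, such a set has at most
$20\cdot 6^n/((n+1)(n+2)(n+3)(n+4))$ members. The main step is to show that, for
an inclusion-wise maximal set, the graph of adjacent transpositions has average
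degree less than $2n/3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set $\D$ of linear orders on a finite set $X$ is said to \emph{shatter} a
subset $Y\subseteq X$ if every linear order on $Y$ is induced by a member of
$\D$. The largest size of a shattered subset is the \emph{VC-dimension} of $\D$.
We call $\D$ \emph{thin} if it shatters no triple, and denote by $r(n)$ the
maximum size of a thin set for $|X|=n$. Estimating $r(n)$ is the first
nontrivial case of the problem of finding an analogue of the Sauer--Shelah lemma
for permutations.

Thin sets arise in at least two ways. The permutations avoiding a fixed pattern
of length three form a thin set, and their number is the Catalan number
$\frac1{n+1}\binom{2n}{n}$ (see, e.g.,~\cite{SS}). Also, every Condorcet domain
(a set of preferences on which the majority rule produces no cycle) is thin;
see~\cite{Mon} for a survey and~\cite{KMMRZ} for recent constructions. A general
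thin set is much less structured than these examples, since the missing order
may vary from triple to triple in an arbitrary way.

Raz~\cite{Raz} introduced the above notion of dimension and proved that
$r(n)\le C^n$ for some absolute constant $C$. Marcus and Tardos~\cite{MT}
obtained an exponential bound for permutations avoiding any fixed pattern.
Cheong, Goaoc and Nicaud~\cite{CGN} studied sets with few restrictions to each
$m$-element subset, and asked for tighter bounds. Cibulka and
Kyn\v{c}l~\cite{CK} showed that the maximum size is already superexponential in
VC-dimension three. (These works are outlined in the Appendix.) In dimension two,
the known estimates have remained
$$
4^{n-o(n)}\le r(n)\le C^n,
$$
and we know of no explicit value of $C$ in the literature.

In this paper we prove (in Theorem~4) that
$$
r(n)\le \frac{20\cdot 6^n}{(n+1)(n+2)(n+3)(n+4)}.
$$
It follows that the limit of $r(n)^{1/n}$ lies between $4$ and $6$. We do not
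determine this limit. The proof is independent of Raz's theorem and has two
parts. In Section~\ref{sec:delete} we compare a thin set with its restrictions to
$n-1$ elements, with an error term given by the number of pairs of orders that
differ by an adjacent transposition. In Sections~\ref{sec:walks}
and~\ref{sec:edges} we bound the number of such pairs. The only outside result
needed for the upper bound is Tits' solution of the word problem in Coxeter
groups.

\section{Linear orders and thin sets}\label{sec:thin}

Let $X$ be a set of $n$ elements, also called \emph{letters}. We write a linear
order on $X$ as a word $\sigma=\sigma_1\ldots\sigma_n$ and denote the set of
these words by $\Lin(X)$. For $Y\subseteq X$, the \emph{restriction} $\sigma|_Y$
is obtained by erasing the letters outside $Y$; we say that $\sigma$
\emph{contains} the word $\sigma|_Y$. For $\D\subseteq\Lin(X)$ and $x\in X$, the
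set of restrictions of members of $\D$ to $X-x$ is denoted by $\D-x$. Subsets and
restrictions of thin sets are thin.\medskip

\textbf{Definitions.} For $1\le i\le n-1$, let $\sigma s_i$ be the order obtained
from $\sigma$ by swapping the letters $\sigma_i$ and $\sigma_{i+1}$. The
\emph{graph} of $\D$ has vertex set $\D$, and its edges are the pairs
$\{\sigma,\sigma s_i\}$ lying in $\D$. The number of edges is denoted by $e(\D)$.
We call $\D$ \emph{closed} if
$$
\sigma,\ \sigma s_i,\ \sigma s_j\in\D\quad\mbox{and}\quad |i-j|\ge2
\qquad\Longrightarrow\qquad \sigma s_is_j\in\D .
$$

A \emph{ban} is a mapping $c$ that assigns to each triple $T\subseteq X$ a word
$c(T)\in\Lin(T)$; these words are called \emph{banned}. Let $\D(c)$ be the set of
all orders on $X$ containing no banned word.\medskip

\textbf{Proposition 1.} (i) \emph{Every thin set is a subset of $\D(c)$ for some
ban $c$.}

(ii) \emph{For every ban $c$, the set $\D(c)$ is thin and closed.}\medskip

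\emph{Proof.} Only the closedness needs an explanation. If $|i-j|\ge2$, then the
two swapped pairs of letters are disjoint, so a triple $T$ includes at most one
of them. Hence the restriction of $\sigma s_is_j$ to $T$ coincides with that of
$\sigma s_i$ or that of $\sigma s_j$. \hfill$\Box$\medskip

\textbf{Example 1.} Let $n=3$ and let the word $321$ be banned. The graph of
$\D(c)$ is the path
$$
231\ \mbox{---}\ 213\ \mbox{---}\ 123\ \mbox{---}\ 132\ \mbox{---}\ 312 .
$$

\textbf{Example 2.} Let $n=4$ and let $132$, $142$, $314$, $324$ be banned. Then
$\D(c)$ has $14$ orders and $16$ edges. Its graph consists of three $4$-cycles,
with vertex sets
\begin{gather*}
\{1234,1243,2134,2143\},\qquad \{2413,2431,4213,4231\},\\
\{3412,3421,4312,4321\},
\end{gather*}
and the edges $\{2143,2413\}$, $\{4231,4321\}$, $\{2341,2431\}$,
$\{4123,4213\}$.

\section{Deleting one letter}\label{sec:delete}

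Deleting a particular letter may shrink a thin set by a factor of $n$. We
therefore delete each letter in turn and add up the results. Averaging of this
kind is familiar from the study of one-inclusion graphs~\cite{HLW} and from the
enumeration of planar triangulations~\cite{SW}.\medskip

\textbf{Theorem 1.} \emph{Let $\D=\D(c)$ for a ban $c$ on $X$, where
$|X|=n\ge1$. Then}
\begin{equation}\label{eq:delete}
(n+1)\,|\D|\ \le\ 2\sum_{x\in X}|\D-x|+2e(\D).
\end{equation}

\emph{Proof.} An \emph{$x$-fiber} is a class of members of $\D$ having the same
restriction to $X-x$. There are $|\D-x|$ such fibers. The members of one fiber
differ only in the place of $x$; so there is exactly one member in which $x$
stands farthest to the left, and exactly one in which it stands farthest to the
right.

For $\sigma\in\D$, let $L(\sigma)$ (resp.\ $R(\sigma)$) be the set of letters $x$
such that no order obtained from $\sigma$ by moving $x$ to the left (resp.\ to
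the right), by any positive number of places, belongs to $\D$. By the above,
\begin{equation}\label{eq:fibers}
\sum_{\sigma\in\D}|L(\sigma)|=\sum_{\sigma\in\D}|R(\sigma)|=\sum_{x\in X}|\D-x| .
\end{equation}

Fix $\sigma\in\D$. Obviously, $\sigma_1\in L(\sigma)$ and
$\sigma_n\in R(\sigma)$. Consider an index $i$ with $\sigma s_i\notin\D$, and put
$x=\sigma_i$ and $y=\sigma_{i+1}$. The order $\sigma s_i$ contains a banned word,
and this word involves both $x$ and $y$. Since these letters are adjacent, two
cases are possible.\smallskip

a) The word is $zyx$, where $z$ precedes $x$ in $\sigma$. It appears whenever $x$
is moved to the right. So $\sigma_i\in R(\sigma)$.\smallskip

b) The word is $yxz$, where $z$ follows $y$ in $\sigma$. It appears whenever $y$
is moved to the left. So $\sigma_{i+1}\in L(\sigma)$.\smallskip

Thus each such index $i$ contributes either an element of $R(\sigma)$ other than
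$\sigma_n$, or an element of $L(\sigma)$ other than $\sigma_1$, and different
indices make different contributions. Therefore
$$
|L(\sigma)|+|R(\sigma)|\ \ge\ 2+(n-1-\deg\sigma),
$$
where $\deg\sigma$ is the degree of $\sigma$ in the graph of $\D$. Summing over
$\sigma$ and using~(\ref{eq:fibers}), we obtain~(\ref{eq:delete}).
\hfill$\Box$\medskip

The trivial estimate $2e(\D)\le(n-1)|\D|$ turns~(\ref{eq:delete}) into the bound
$r(n)\le n!$. To get an exponential bound, we have to show that a constant
proportion of all adjacent transpositions lead out of $\D$.

\section{Walks, heights and descents}\label{sec:walks}

In this section we construct a convenient orientation of the graph of a closed
thin set. It resembles the orientation of a median graph towards a vertex; for
the role of median graphs in the theory of Condorcet domains, see~\cite{PS}. In
our setting the distance in the graph need not equal the number of inversions:
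the path in Example~1 has length four, and swaps the letters $1$ and $3$
twice.\medskip

A. A \emph{walk} on $X$ is a finite sequence of orders in which each next order
is obtained from the previous one by applying some $s_i$. A walk is \emph{thin}
if the set of its orders is thin. Restricting all orders of a walk $W$ to
$Y\subseteq X$ and omitting consecutive repetitions, we obtain a walk $W|_Y$ on
$Y$.

A step applying $s_{n-1}$ is called \emph{final}; these are the steps that change
the last letter. Let $M(W)$ be the simple graph on $X$ whose edges are the pairs
of letters swapped by the final steps of $W$. In the course of $W$, the last
letter travels in $M(W)$ and uses all its edges.\medskip

\textbf{Proposition 2.} \emph{For a thin walk $W$, the graph $M(W)$ is a
forest.}\medskip

\emph{Proof.} We use induction on $n$, the case $n\le2$ being trivial. Let
$n\ge 3$. An edge of $M(W)$ with both ends in $Y$ is also an edge of $M(W|_Y)$.
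So, by induction, every cycle of $M(W)$ passes through all $n$ letters. Suppose
that there is such a cycle. It has no chord, and hence it is the whole of $M(W)$.
We identify $X$ with $\mathbb Z/n\mathbb Z$ so that the edges are the pairs
$\{x,x+1\}$.

If $n=3$, an edge $\{x,y\}$ shows that $W$ visits both $zxy$ and $zyx$, where $z$
is the third letter. The three edges give all six orders, a contradiction. So
assume that $n\ge4$.

Call $x$ a \emph{transit} letter if, at some stage of $W$, the last letter takes
three successive values $x-1,x,x+1$ or $x+1,x,x-1$. There are at least $n-1$
transit letters. Indeed, lift the travel of the last letter from
$\mathbb Z/n\mathbb Z$ to $\mathbb Z$. Since all $n$ edges are used, the lifted
travel covers an interval of length at least $n$. It crosses each interior
integer of this interval from one side to the other, and these integers represent
at least $n-1$ residues.

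Let $x$ be a transit letter. Then $W$ has a segment $W'$ in which $x$ is always
last, while the penultimate letter is $x-1$ at one end of $W'$ and $x+1$ at the
other. During $W'$ the penultimate letter travels in the graph $M(W|_{X-x})$.
This graph is a forest by induction, and it contains the spanning path
$x+1,x+2,\ldots,x-1$. So it coincides with this path. Since the penultimate
letter goes from one end of the path to the other, every $y\ne x$ is penultimate
in some order of $W'$. Consequently, for any distinct $y,z\in X-x$, some order of
$W$ contains the word $zyx$.

It follows that any three transit letters form a shattered triple. As
$n-1\ge3$, this is a contradiction. \hfill$\Box$\medskip

B. Let $T_n$ be the group with generators $s_1,\ldots,s_{n-1}$ and relations
$$
s_i^2=1,\qquad s_is_j=s_js_i\quad(|i-j|\ge2).
$$
This Coxeter group is known as the \emph{twin group}; see~\cite{Kh}. A sequence
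of generators is called an \emph{expression}. It is \emph{reduced} if no shorter
expression has the same product, and the \emph{length} of an element of $T_n$ is
the length of its reduced expressions. Multiplication by a generator changes the
length by exactly one, since the relations preserve the parity of the length of
an expression.

A \emph{commutation} replaces a fragment $s_is_j$ with $|i-j|\ge2$ by $s_js_i$,
and a \emph{cancellation} removes a fragment $s_is_i$. For the group $T_n$, Tits'
theorem (see~\cite[Theorem~3.3.1]{BB}) reads as follows:
\begin{itemize}
\item[($\ast$)] \emph{every expression can be made reduced by commutations and
cancellations, and any two reduced expressions of the same element are connected
by commutations.}
\end{itemize}

The steps of a walk form an expression. If it is reduced, we call the walk
\emph{reduced}.\medskip

\textbf{Proposition 3.} \emph{If a thin reduced walk begins and ends with orders
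having the same last letter, then it has no final step.}\medskip

\emph{Proof.} We use induction on $n$; for $n=1$ there are no steps at all.
Suppose that the walk $W$ has a final step. Then the last letter makes a
nontrivial closed travel in the forest $M(W)$. At a vertex farthest from the
starting one, the travel turns back. So there are two successive final steps
changing the last letter from some $x$ to some $y$ and then back to $x$. The
corresponding fragment of the expression is $s_{n-1}\,u\,s_{n-1}$, where $u$ does
not involve $s_{n-1}$.

If $n=2$, then $u$ is empty, contrary to the reducedness. Let $n\ge3$. The part
of $W$ given by $u$ keeps $y$ in the last place, and both its first and its last
orders end with $xy$. Erasing $y$, we get a thin reduced walk on $X-y$ whose
first and last orders end with $x$. By induction, $u$ does not involve $s_{n-2}$.
Therefore $s_{n-1}us_{n-1}=u$ in $T_n$, again contrary to the reducedness.
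\hfill$\Box$\medskip

C. Let $h:\D\to\mathbb Z$ be a function whose values at the ends of each edge
differ by exactly one. We call $h$ a \emph{height}. An index $i$ is a
\emph{descent} of $\sigma\in\D$ if $\sigma s_i\in\D$ and
$h(\sigma s_i)<h(\sigma)$. The set of descents is denoted by $\Des(\sigma)$.
Counting each edge at its higher end gives
\begin{equation}\label{eq:des}
e(\D)=\sum_{\sigma\in\D}|\Des(\sigma)|.
\end{equation}

\textbf{Theorem 2.} \emph{A closed thin set $\D$ has a height with the following
property: if $i$ and $j$ are distinct descents of $\sigma$, then $|i-j|\ge2$ and
$i$ is a descent of $\sigma s_j$.}\medskip

\emph{Proof.} A cancellation transforms a walk in $\D$ into a walk in $\D$ with
the same ends. The same is true for a commutation: if
$\sigma,\sigma s_i,\sigma s_is_j\in\D$ and $|i-j|\ge2$, then the closedness,
applied at $\sigma s_i$, gives $\sigma s_j\in\D$.

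Consider a walk in $\D$ that returns to its initial order. By~($\ast$), it can be
transformed into a reduced walk in $\D$ with the same ends and the same product
in $T_n$. By Proposition~3, the latter never moves the last letter. Erasing this
letter and repeating the argument, we find that the reduced walk has no steps.
Thus the product along any returning walk in $\D$ equals $1$.

Choose a base order in each component of the graph of $\D$. For $\sigma\in\D$,
let $w(\sigma)\in T_n$ be the product along a walk in $\D$ from the base order to
$\sigma$. We have just seen that it does not depend on the walk. Define
$h(\sigma)$ to be the length of $w(\sigma)$. For an edge $\{\sigma,\sigma s_i\}$
we have $w(\sigma s_i)=w(\sigma)s_i$, so $h$ is a height. By~($\ast$) and the
first paragraph, \emph{every} reduced expression of $w(\sigma)$ gives a walk in
$\D$ from the base order to $\sigma$. Hence $i\in\Des(\sigma)$ if and only if
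some reduced expression of $w(\sigma)$ ends with $s_i$.

Now let $i\ne j$ be descents of $\sigma$, and let $u$ and $v$ be reduced
expressions of $w(\sigma)$ ending with $s_i$ and $s_j$, respectively. They are
connected by commutations, and a commutation never moves $s_i$ past $s_{i-1}$ or
$s_{i+1}$. So in $v$, just as in $u$, neither $s_{i-1}$ nor $s_{i+1}$ occurs after
the last occurrence of $s_i$. In particular, $|i-j|\ge2$. Moreover, this
occurrence of $s_i$ can be moved by commutations to the penultimate place of $v$.
Dropping the last generator $s_j$, we obtain a reduced expression of
$w(\sigma s_j)$ ending with $s_i$. \hfill$\Box$

\section{The number of edges}\label{sec:edges}

By Theorem~2, successive descents of an order are at distance at least two. We
will show that on average the distance is at least three. For this we need an
inequality saying that the members of a thin set have many different suffixes.

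Let $\F$ be a nonempty set of linear orders on $m\ge1$ letters. For
$k=1,\ldots,m$, let $N_k(\F)$ be the number of different words
$\sigma_{k+1}\ldots\sigma_m$ with $\sigma\in\F$. In particular, $N_1(\F)=|\F|$
and $N_m(\F)=1$.\medskip

\textbf{Proposition 4.} \emph{If $\F$ is thin, then
$N_1(\F)+\ldots+N_m(\F)\ge 2|\F|-1$.}\medskip

\emph{Proof.} Put
$$
\delta(\F)=N_1(\F)+\ldots+N_m(\F)-2|\F|+1 .
$$
Let $Z(\F)$ be the set of letters $y$ for which there is a letter $x$ preceding
$y$ in all members of $\F$. We prove by induction on $m$ the stronger inequality
\begin{equation}\label{eq:delta}
\delta(\F)\ge|Z(\F)|.
\end{equation}
For $m=1$ both sides are zero.

Let $m\ge2$. Denote by $A$ the set of last letters of members of $\F$, and put
$d=|A|$ and $z=|Z(\F)|$. For $a\in A$, take the members of $\F$ ending with $a$
and erase $a$ from them. This gives a nonempty thin set $\F_a$ on $m-1$ letters.
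We have $N_k(\F)=\sum_{a}N_k(\F_a)$ for $k\le m-1$, and $N_m(\F)=1$. Therefore,
using the induction hypothesis,
\begin{equation}\label{eq:rec}
\delta(\F)=\sum_{a\in A}\delta(\F_a)-d+2\ \ge\ \sum_{a\in A}|Z(\F_a)|-d+2 .
\end{equation}
A letter $a\in A$ cannot precede another letter in all members of $\F$. Hence
\begin{equation}\label{eq:inherit}
Z(\F_a)\supseteq Z(\F)\setminus\{a\}.
\end{equation}
Three cases are possible.\smallskip

a) $d=1$. Then (\ref{eq:rec}) and (\ref{eq:inherit}) give
$\delta(\F)\ge(z-1)+1=z$.\smallskip

b) $d\ge2$ and $z\ge1$. By~(\ref{eq:inherit}), each letter of $Z(\F)$ belongs to
at least $d-1$ of the sets $Z(\F_a)$. So
$$
\delta(\F)\ge(d-1)z-d+2=z+(d-2)(z-1)\ge z .
$$

c) $d\ge2$ and $z=0$. If $Z(\F_a)$ is empty, then for any distinct letters
$x,y\ne a$, some member of $\F$ contains the word $xya$. Three letters $a$ with
this property would form a shattered triple. So at least $d-2$ of the sets
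$Z(\F_a)$ are nonempty, and (\ref{eq:rec}) gives $\delta(\F)\ge0$.
\hfill$\Box$\medskip

\textbf{Theorem 3.} \emph{A closed thin set $\D$ on $n\ge2$ letters satisfies}
$$
e(\D)\le\frac{2n-1}{6}\,|\D| .
$$

\emph{Proof.} Fix a height as in Theorem~2. For $1\le i\le n-1$, let $\D_i$ be
the set of orders in $\D$ having the descent $i$. In addition, put $\D_{-1}=\D$.
For $i\in\{-1\}\cup\{1,\ldots,n-1\}$ and $\sigma\in\D_i$, define $g_i(\sigma)$ to
be the distance from $i$ to the next larger element of
$\Des(\sigma)\cup\{n+1\}$. For each $\sigma$, these distances add up to the
length of the interval $[-1,n+1]$. So
\begin{equation}\label{eq:total}
\sum_i\ \sum_{\sigma\in\D_i}g_i(\sigma)=(n+2)\,|\D| .
\end{equation}
We claim that
\begin{equation}\label{eq:three}
\sum_{\sigma\in\D_i}g_i(\sigma)\ge3\,|\D_i|\qquad\mbox{for each } i\ne n-1 .
\end{equation}

Fix such an $i$ and put $m=n-i-1$; then $m\ge1$. Split $\D_i$ into classes
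according to the initial word $\sigma_1\ldots\sigma_{i+1}$ (which is empty when
$i=-1$), and consider one class $\K$. Erasing the common initial word, we obtain
a thin set $\F$ on $m$ letters, with $|\F|=|\K|$. For $k=1,\ldots,m$, let $\K_k$
consist of the orders $\sigma\in\K$ with $g_i(\sigma)>k$, that is, of those
having no descent among $i+1,\ldots,i+k$. We show that
\begin{equation}\label{eq:suffix}
|\K_k|\ge N_k(\F).
\end{equation}

Split $\K$ into $N_k(\F)$ groups according to the suffix of length $m-k$, and
choose in each group an order $\sigma$ of minimum height. It suffices to check
that $\sigma\in\K_k$. The index $i+1$ is not a descent of $\sigma$: this follows
from Theorem~2 when $i\ge1$, and is trivial when $i=-1$. Suppose that $\sigma$
has a descent $j$ with $i+2\le j\le i+k$. Then $\sigma s_j\in\D_i$, again by
Theorem~2 when $i\ge1$ and trivially when $i=-1$. The swap affects neither the
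first $i+1$ places nor the last $m-k$ places, because
$j+1\le i+k+1=n-(m-k)$. So $\sigma s_j$ lies in the same group as $\sigma$ and
has a smaller height. This contradiction proves~(\ref{eq:suffix}).

An order in $\K_m$ has no descent greater than $i$, and therefore
$g_i(\sigma)=m+2$ for it. Using (\ref{eq:suffix}) and Proposition~4, we obtain
$$
\sum_{\sigma\in\K}g_i(\sigma)=|\K|+\sum_{k=1}^m|\K_k|+|\K_m|
\ \ge\ |\K|+(2|\K|-1)+1=3|\K| .
$$
Summation over the classes gives~(\ref{eq:three}).

It remains to consider $i=n-1$. Here $g_{n-1}(\sigma)=2$ for all
$\sigma\in\D_{n-1}$. Also $|\D_{n-1}|\le|\D|/2$, since the edges
$\{\sigma,\sigma s_{n-1}\}$ are pairwise disjoint. Now (\ref{eq:des}),
(\ref{eq:total}) and (\ref{eq:three}) imply
$$
(n+2)|\D|\ \ge\ 3|\D|+3e(\D)-|\D_{n-1}|\ \ge\ \tfrac52|\D|+3e(\D),
$$
which is the required inequality. \hfill$\Box$\medskip

For the sets in Examples~1 and~2, Theorem~3 allows at most $4$ and $16$ edges,
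respectively, and these values are attained.

\section{On Raz's constant}\label{sec:main}

Theorems~1 and~3 together give our main result.\medskip

\textbf{Theorem 4.} \emph{For $n\ge2$,}
\begin{equation}\label{eq:ratio}
r(n)\le\frac{6n}{n+4}\;r(n-1).
\end{equation}
\emph{Consequently, a set of linear orders on $n\ge1$ elements that shatters no
triple has at most}
$$
\frac{20\cdot6^n}{(n+1)(n+2)(n+3)(n+4)}
$$
\emph{members.}\medskip

\emph{Proof.} By Proposition~1, a thin set $\D$ of size $r(n)$ has the form
$\D(c)$ and is closed. Each $\D-x$ is thin, so $|\D-x|\le r(n-1)$. By Theorems~1
and~3,
$$
(n+1)\,r(n)\ \le\ 2n\,r(n-1)+\frac{2n-1}{3}\,r(n),
$$
which is equivalent to~(\ref{eq:ratio}). Since $r(1)=1$, we get
$$
r(n)\le\prod_{k=2}^n\frac{6k}{k+4}=\frac{6^{n-1}\cdot 5!\cdot n!}{(n+4)!},
$$
as required. \hfill$\Box$\medskip

\textbf{Corollary 1.} \emph{The limit $\rho=\lim_{n\to\infty}r(n)^{1/n}$ exists,
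and $4\le\rho\le6$.}\medskip

\emph{Proof.} We use concatenation, as Danilov, Karzanov and
Koshevoy~\cite[Section~6]{DKK} do for Condorcet domains. Let $\D$ and $\D'$ be
thin sets on disjoint sets of letters. The words $\sigma\sigma'$ with
$\sigma\in\D$ and $\sigma'\in\D'$ form a thin set, since a triple meeting both
sets of letters includes a pair whose order is fixed. Hence
$r(n+n')\ge r(n)r(n')$, and the limit exists by Fekete's lemma. The lower bound
comes from the Catalan numbers, and the upper bound from Theorem~4.
\hfill$\Box$\medskip

The estimates are also informative for small $n$. We have $r(2)=2$ and $r(3)=5$,
and (\ref{eq:ratio}) gives $r(4)\le15$. A set $\D(c)$ of size $15$ on four
letters would have at least $18$ edges by Theorem~1 and at most $17$ by
Theorem~3. So $r(4)=14$, the Catalan number. Two more applications
of~(\ref{eq:ratio}) give
$$
42\le r(5)\le46,\qquad 132\le r(6)\le165 .
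$$
We know of no thin set larger than the corresponding Catalan number. Whether such
sets exist, and whether $\rho=4$, remain open questions.

\section*{Appendix}

We indicate how the earlier results mentioned in the Introduction relate to
Theorem~4. Let $r_k(n)$ denote the maximum size of a set of linear orders on $n$
elements with VC-dimension at most $k$, so that $r(n)=r_2(n)$. Some authors
restrict permutations to sets of positions instead of sets of letters. The two
conventions are interchanged by passing to inverse permutations.

\subsection*{Raz}

Raz~\cite{Raz} proved that $r_2(n)$ is at most exponential, and deduced the same
for Condorcet domains. Theorem~4 gives a new proof of both statements, with an
explicit constant. Raz also asked whether $r_k(n)$ is at most exponential for
every fixed $k$. When the same pattern is forbidden on all $(k+1)$-element
subsets of $\{1,\ldots,n\}$, an exponential bound holds by the theorem of Marcus
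and Tardos~\cite{MT}.

\subsection*{Cheong, Goaoc and Nicaud}

The paper~\cite{CGN} considers sets of orders having at most $t$ restrictions to
each $m$-element subset. By a reduction to set systems, it locates the main
transitions between constant, polynomial and at least exponential growth. For
$m=3$ and $2\le t\le5$, the maximum size is recorded there as $2^{\Theta(n)}$,
the upper bound being Raz's. Theorem~4 applies in all these cases.

\subsection*{Cibulka and Kyn\v{c}l}

Cibulka and Kyn\v{c}l~\cite{CK} answered Raz's question in the negative. In
particular, they proved that $r_3(n)=2^{\Theta(n\log\alpha(n))}$, where $\alpha$
is the inverse Ackermann function. Their upper bounds extend Raz's approach and
rely on extremal results for $(0,1)$-matrices and Davenport--Schinzel sequences.
Their lower bound implies that the ratio $r_k(n)/r_k(n-1)$ is unbounded for each
$k\ge3$. So inequality~(\ref{eq:ratio}) has no analogue with a bounded factor in
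higher dimensions.

\end{document}
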